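# Anisotropic Interface Depinning – Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional quenched Kardar–Parisi–Zhang equation, continuous in space, height and time, in a lattice of pins with independent random strengths. Simulations indicate that this equation has the critical exponents of the "Directed Percolation Depinning" (DPD) model. We prove this for a class of media with continuously distributed strengths, for any positive surface tension and nonlinearity, with the driving force as the control parameter. For suitably spaced pins on a honeycomb lattice, the pinned interface coincides, sample by sample, with the lowest open path of directed bond percolation. This determines the threshold force. The moving interface lies between two copies of the DPD model whose clocks differ by a constant factor, uniformly up to the threshold. The exponents α, β, z, ν and θ of the two models are therefore equal. We also give exact mappings for two other pin lattices.

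## I. Introduction

Wetting fronts in paper, magnetic domain walls and reaction fronts in porous media are elastic lines pushed through a frozen random environment. Such a line comes to rest if the driving force $F$ is below a threshold $F_c$, and keeps moving above it. When the threshold depends on the orientation of the line, the height $h(x,t)$ is expected [1] to obey the quenched Kardar–Parisi–Zhang (qKPZ) equation

$$
\partial_t h=\gamma\,\partial_x^2h+\lambda(\partial_xh)^2+F+\eta(x,h),\qquad \gamma,\lambda>0. \tag{1}
$$

The transition is described by five exponents. We take an infinite, initially flat line and write $\langle\cdot\rangle$ for the disorder average. Below threshold, the final interface is rough up to a correlation length $\xi$:

$$
\langle[h(r,\infty)-h(0,\infty)]^2\rangle\sim r^{2\alpha}\quad(r\ll\xi),\qquad \xi\sim|F-F_c|^{-\nu}. \tag{2}
$$

The mean time until a given point stops scales as $\xi^z$. At threshold, the variance $w^2(t)$ of the height of a given point grows as $t^{2\beta}$. Above threshold, the velocity is $v\sim(F-F_c)^\theta$.

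We say that two models *have the same exponent* if, whenever it exists for one of them as a limiting ratio of logarithms, it exists for the other and has the same value.

## II. The model for anisotropic depinning

We use the dimensionless height $u=\lambda h/\gamma$. The pins lie in columns $x=ia$ with integer $i$. Column $i$ has pins at the heights

$$
y=b(j+s_i),\qquad j=0,1,2,\dots,
$$

where the shifts $s_i\in\{0,\tfrac12\}$ specify the lattice. The random force is

$$
\eta(x,h)=-\frac{\gamma^2}{\lambda a}\sum_{i,y}g_{i,y}\,\delta(x-ia)\,\psi(u-y). \tag{3}
$$

The strengths $g_{i,y}\in[0,G]$ are independent and have a common bounded probability density. We write $S(\ell)=\mathrm{Prob}(g\ge\ell)$.

The profile $\psi(s)$ vanishes outside an interval $[0,s_*]$ with $s_*<b$. It jumps to $\psi(0)=1$, is Lipschitz continuous for $s\ge0$, and satisfies $0\le\psi(s)\le e^{-s}$. A narrow sawtooth is an example. The mean of $\eta$ is periodic, and its random part has correlations of finite range.

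The interface starts from $u=0$. The driving force enters through

$$
k^2=\lambda a^2F/\gamma^2,\qquad \pi/2<k<\pi. \tag{4}
$$

In this range an arc of the interface can rest on two neighboring columns but cannot skip a column. Constants $c,C>0$ may change from line to line. They are uniform for $k$ in any compact part of this range.

### Previous Results

In the DPD automata of Tang and Leschhorn [2] and of Buldyrev *et al.* [3], the interface is stopped by a directed percolation path. This leads to $\alpha\simeq0.633$ and $\nu\simeq1.734$ [4]. Early work on Eq. (1) proposed other values, such as $\alpha=3/4$ [5] and $\alpha\simeq0.86$ [6]. Olami, Procaccia and Zeitak [7] argued for the DPD values because pinned slopes are bounded.

Leschhorn [8] measured $\alpha$, $\beta$, $\nu$ and $\theta$ for a discretization of Eq. (1) and found agreement with the DPD model. He asked for a rigorous proof that the two belong to one universality class.

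The closest later work is that of Mukerjee, Bonachela, Muñoz and Wiese [9]. For an automaton with anharmonic elasticity and two-valued forces, they showed that the pinned states are those of Ref. [2], and noted that the dynamic exponents might still differ. For a qKPZ automaton their correspondence was partial, and was completed by heuristic arguments and simulations. They also found $z\simeq1.1$ numerically [9,10], instead of the traditional $z=1$. The idea of letting the disorder act only near discrete heights appears in Wiese's review [11].

Rigorous work on related equations establishes the existence of pinned and moving phases [12–15]. The lattice of obstacles with random strengths in Eq. (3) is of the type used in Ref. [12].

### Aim of the Paper

We prove the equivalence asked for in Ref. [8], including the dynamic exponents, for a class of media of the form (3). There are two difficulties.

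First, whether a pin holds depends on both of its neighbors. For continuous strengths this normally gives the blocking paths a memory. We show that the memory disappears on the honeycomb lattice for an arbitrary shape of the distribution, and on the centered rectangular lattice for an exponential one.

Second, some pins are loaded almost exactly to their strength. They can give way arbitrarily slowly or arbitrarily fast. We show that these marginal pins change the time scale only by a bounded factor.

## III. Analytical methods

### A. Continuum equation

We measure $x$ in units of $a$ and $t$ in units of $a^2/\gamma$. The Cole–Hopf variable $Z=e^u$ obeys

$$
\partial_tZ=Z''+k^2Z-\sum_i\sigma_i\,\delta(x-i),\qquad 
\sigma_i=Z(i)\sum_y g_{i,y}\,\psi\big(u(i)-y\big). \tag{5}
$$

At a jump $u(i)=y$, the reaction $\sigma_i$ may take any value in $[0,g_{i,y}e^y]$, as in static friction.

As a function of $Z(i)$, the reaction jumps only upward, and its slope is bounded below by a constant $-M$. Equation (5) is therefore a standard monotone parabolic problem [16]. It has a unique weak solution that is bounded on finite time intervals.

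We need the comparison, or no-passing [17], principle. Let $Z$ be a subsolution and $W$ a supersolution, and set $D=\max(Z-W,0)$. Multiply the difference of their equations by $De^{-|x|}$ and integrate. The pins contribute at most $M\sum_i e^{-|i|}D(i)^2$. The gradient term absorbs this sum, because $D(i)^2\le\int_i^{i+1}(D^2+2|DD'|)\,dx$. We obtain

$$
\frac{d}{dt}\int D^2e^{-|x|}dx\le C\int D^2e^{-|x|}dx .
$$

Thus $Z\le W$ persists if it holds initially. At columns where $Z\le W$ is known by other means, $W$ need not be a supersolution.

The constant 1 is a subsolution. Hence $u$ is nondecreasing in time, and $0\le u\le k^2t$. Also, $u$ increases with $F$ and decreases with each strength.

Stationary arcs through given column heights $y_i$ are described by

$$
W[y](x)=\sum_i e^{y_i}\chi(x-i),\qquad 
\chi(x)=\frac{\sin k(1-|x|)}{\sin k}\quad(|x|\le1), \tag{6}
$$

with $\chi=0$ elsewhere. Differentiation gives $W''+k^2W=\sum_i\ell(d_-,d_+)\,e^{y_i}\delta(x-i)$. Here $d_\pm=y_{i\pm1}-y_i$, and the *load* on column $i$ is

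$$
\ell(d_-,d_+)=\mu+\kappa\,(e^{d_-}+e^{d_+}),\qquad 
\kappa=\frac{k}{\sin k},\quad \mu=-2k\cot k . \tag{7}
$$

In the range (4), $\kappa>1$ and $\mu>0$, and both increase with $k$ with positive derivative. If column $i$ is at a pin with $g\ge\ell$, then $W$ is a supersolution there.

Let $R=\max(b,\ln G)$. No pin can hold against a neighbor that is higher by $R$ or more. The next estimate bounds the time needed to pass an overloaded pin.

**Lemma.** *Suppose that at time $t_0$ we have $u(i)\ge y$ and $u(i\pm1)\ge y+d_\pm$, with $|d_\pm|\le R+b$. Let $g$ be the strength of the pin $(i,y)$, and suppose $\ell(d_-,d_+)\ge g+\epsilon$ with $0<\epsilon\le1$. Then $u(i,t)\ge y+b$ for $t\ge t_0+C[1+\ln(1/\epsilon)]$.*

*Proof.* Shift coordinates so that $i=y=0$. Let $W$ be the two arcs through the heights $d_-,0,d_+$, and put $E=Z-W$. For $t\ge t_0$ we have $E\ge0$ at $x=0,\pm1$, and on $(-1,1)$

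$$
\partial_tE=E''+k^2E+(\ell-\sigma_0)\,\delta(x).
$$

The negative part of $E$ vanishes at the three columns and is initially at most $W$. Its $L^2$ norm is therefore at most $Ce^{-(\pi^2-k^2)(t-t_0)}$.

Define $I(t)=\int_{-1}^1E\cos(\pi x/2)\,dx$ and $\omega=k^2-\pi^2/4>0$. By the previous bound, $I(t_1)\ge-\epsilon/(2\omega)$ at some time $t_1\le t_0+C[1+\ln(1/\epsilon)]$. While $u(0)<b$, the condition $\psi(s)\le e^{-s}$ gives $\sigma_0\le g$. Hence

$$
\dot I=\omega I+\frac\pi2\,[E(1)+E(-1)]+\ell-\sigma_0\ \ge\ \omega I+\epsilon ,
$$

so that

$$
I(t)\ge\frac{\epsilon}{2\omega}\,e^{\omega(t-t_1)}-\frac\epsilon\omega . \tag{8}
$$

On the other hand, $Z$ is a supersolution of the linear equation $\partial_tZ=Z''-G\sum_i\delta(x-i)Z$. Its kernel is continuous and strictly positive, by the Feynman–Kac formula. Therefore

$$
Z(0,t+1)\ge c\int_{-1}^1Z(x,t)\,dx\ge c\,I(t).
$$

So $u(0,t+1)<b$ implies $I(t)<e^b/c$. By Eq. (8), this requires $t-t_1\le C[1+\ln(1/\epsilon)]$. ∎

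The Lemma also applies to a fictitious pin of strength zero at $y=-b/2$, with $d_\pm=0$. Hence every column reaches its lowest pin by a fixed time $T_0$.

### B. Automaton model

Equation (7) defines an automaton in the same medium. It starts from $Y_i(0)=bs_i$, and all columns are updated in parallel:

$$
Y_i(n+1)=\begin{cases}Y_i+b&\text{if }\ \ell(Y_{i-1}-Y_i,\;Y_{i+1}-Y_i)>g_{i,Y_i},\\ Y_i&\text{otherwise.}\end{cases} \tag{9}
$$

Neighboring heights never differ by more than $R+b$, because the lower one advances whenever the difference is at least $R$.

**Theorem 1.** *For any shifts $s_i$ there is an integer $C$ such that, for all $i$ and all $n\ge1$,*

$$
\mathrm{Prob}\,[\,u(i,Cn)<Y_i(n)\,]\le e^{-n},\qquad 
\mathrm{Prob}\,[\,u(i,n)>Y_i(Cn)\,]\le e^{-n}. \tag{10}
$$

*In particular, $u(i,\infty)=Y_i(\infty)$ with probability one.*

The last statement follows from Eq. (10) and the Borel–Cantelli lemma. The proof of Eq. (10) uses the following notation.

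- For a pin $P=(i,y)$, let $\tau(P)$ be the first $n$ with $Y_i(n)>y$.
- A *path* is a sequence of distinct pins in which successive pins differ by at most one column and by at most $R+2b$ in height. For some constant $q$, at most $q^n$ paths of $n$ pins start at a given pin.
- Consider the finitely many loads $\ell(d_-,d_+)$ with $d_\pm$ multiples of $b/2$ and $|d_\pm|\le R+2b$. The *gap* $\epsilon_P$ is the distance from $g_P$ to this set, or 1 if that is smaller.

The gaps are independent, and $\mathrm{Prob}(\epsilon_P\le s)\le Cs$. Hence $X_P=1+\ln(1/\epsilon_P)$ satisfies $\langle e^{X_P/2}\rangle\le C$.

#### The equation is not slower than the automaton

Suppose the automaton passes $P=(i,y)$ when the neighbors are at heights $y_\pm$. Call $(i,y-b)$ and $(i\pm1,y_\pm-b)$ the *parents* of $P$, omitting those that lie below the lowest pins. All parents have a smaller value of $\tau$. The load at this step exceeds $g_P$ by at least $\epsilon_P$.

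Let $T(P)$ be the time at which $u(i,t)$ reaches $y+b$. The Lemma gives

$$
T(P)\le\max\{T_0,\ T(\text{parents of }P)\}+CX_P .
$$

By iteration, $T(P)\le T_0+C\sum X$, where the sum runs along some path that starts at $P$ and has at most $\tau(P)$ pins.

The pins passed by $Y_i$ in $n$ steps are among the lowest $n$ of the column. At most $n^2q^n$ paths with at most $n$ pins start from these. The probability that $\sum X>An$ on any of them is at most

$$
n^2q^n\,\langle e^{X/2}\rangle^n\,e^{-An/2}.
$$

This is below $e^{-n}$ for a large constant $A$, which proves the first inequality.

#### The equation is not faster than the automaton

We construct an auxiliary interface $U(n)$ with $U(0)=Y(0)$. In each step some columns advance by $b/N$, where the integer $N\ge2$ is fixed below. These columns are selected in rounds:

- Round 0 selects all columns that are not at a pin.
- Each later round adds the columns whose load exceeds the strength of their pin once the columns already selected have been raised.

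A column that is never selected thus sits at a pin that holds the load of the *new* configuration.

As for the automaton, $|U_{i+1}-U_i|\le R+b/N$. The arcs are concave, so $|(\ln W[U])'|\le K=2\kappa e^{R+b}$. Let $\mathcal N$ be a standard normal variable, and choose $\Delta\in(0,1]$ so small that

$$
e^{k^2\Delta}\,\big\langle e^{K\sqrt{2\Delta}\,|\mathcal N|}\big\rangle\le e^{b/N}. \tag{11}
$$

We claim that

$$
Z(x,t)\le W[U(n)](x)\qquad\text{for } t\le n\Delta. \tag{12}
$$

For $n=0$ this holds because $W[U(0)]\ge1$. Assume it for $n$. Drop the pins from Eq. (5) and use the heat kernel together with Eq. (11). This gives $Z\le e^{b/N}W[U(n)]$ up to time $(n+1)\Delta$. Hence $Z\le W[U(n+1)]$ at the selected columns during the whole step. Everywhere else $W[U(n+1)]$ is a supersolution. The comparison principle gives Eq. (12) for $n+1$.

It remains to compare $U$ with $Y$. Call $P$ *marginal* if

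$$
\epsilon_P\le\epsilon_*\equiv2\kappa e^{R+2b}(e^{b/N}-1).
$$

To each pin $P=(i,y)$ passed by $U$ we assign pin heights $y_\pm$ in the neighboring columns, such that $\ell(y_--y,\,y_+-y)>g_P$.

*If $P$ is marginal,* take the neighbor heights used in the round in which $P$ was selected, and round them up to pin heights. This can only increase the load.

*If $P$ is not marginal,* round up the neighbor heights at the *start* of that step. The heights actually used exceed these $y_\pm$ by at most $b/N$, so $\ell(y_--y,\,y_+-y)>g_P-\epsilon_*$. Since the gap exceeds $\epsilon_*$, this load is in fact larger than $g_P$.

Define the parents of $P$ from $y_\pm$ as before. The interface $U$ has passed them in an earlier step or in an earlier round of the same step. If $P$ is not marginal, it has passed them in an earlier step.

Once the automaton has passed the parents, it passes $P$ at the latest one step afterwards. By induction, there is a path of successive parents that starts at $P$ and has at least $\tau(P)$ pins.

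If $U$ passes $P$ within $J$ steps, this path contains at most $J$ pins that are not marginal. So $\tau(P)>2J$ requires a path of $2J$ pins of which at least $J$ are marginal. The probability that such a path starts from one of the lowest $J$ pins of column $i$ is at most

$$
J\,(2q)^{2J}(C\epsilon_*)^J\le e^{-J},
$$

provided $N$ is a large enough constant. Outside this event, $U_i(J)\le Y_i(2J)$. Taking $J=\lceil n/\Delta\rceil$ in Eq. (12) proves the second inequality, and with it Theorem 1. ∎

## IV. Exact results

### A. Mapping to directed percolation

We use the DPD model on the standard lattice of directed percolation. Its sites are $(m,j)$ with $j\ge0$, where $j$ is an integer for even $m$ and a half-integer for odd $m$. Bonds join $(m,j)$ to $(m\pm1,j+\frac12)$. Sites and bonds are *blocking* independently, with probabilities $p_s$ and $p_b$.

The heights $H_m$ start at the lowest sites. In each parallel update, $H_m$ increases by one if

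- (a) the site $(m,H_m)$ is not blocking, or
- (b) a neighbor is higher by $\frac12$ and the bond to it is not blocking, or
- (c) a neighbor is higher by $\frac32$.

Neighbors always differ by $\frac12$ or $\frac32$, and the rule preserves the order of interfaces. Therefore $H(\infty)$ is the lowest doubly infinite directed path of blocking sites and bonds. It is infinite if no such path exists.

Now place the pins on a honeycomb lattice, with

$$
s_{2m}=s_{2m+1}=\tfrac12(m\bmod2).
$$

Each pin has one partner at the same height. The pins in the column on its other side are displaced by $\pm b/2,\pm3b/2,\dots$. Let

$$
\ell_\pm=\ell(0,\pm b/2)=\mu+\kappa\,(1+e^{\pm b/2}).
$$

**Theorem 2.** *Suppose $G\le\mu+\kappa e^b$ and $S(\ell_-)>0$. Then the medium defines a DPD model with*

$$
p_s=S(\ell_-)^2,\qquad p_b=S(\ell_+)/S(\ell_-), \tag{13}
$$

*such that, for $i=2m$ and $i=2m+1$ and all $n$,*

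$$
Y_i(n)\le bH_m(n)\le Y_i(3n). \tag{14}
$$

*Proof.* Identify the site $(m,j)$ with the pair of pins $(2m,bj)$ and $(2m+1,bj)$. Call the site blocking if both strengths are at least $\ell_-$. For a blocking site, call the bond to the upper left blocking if the left pin has $g\ge\ell_+$. Use the right pin in the same way for the bond to the upper right.

Each pin controls exactly one bond. Given that the site is blocking, its two upward bonds are therefore independent, each with probability $p_b$. The upward bonds of the other sites never affect the motion, and we draw them independently. This gives Eq. (13).

We prove the left inequality by induction on $n$. Only the case where $Y_i=bH_m$ and $H_m$ does not advance needs checking. The partner of column $i$ is then no higher than $Y_i$. Its other neighbor is either lower, or higher by $b/2$ across a blocking bond. The load is at most $\ell_-$ in the first case and at most $\ell_+$ in the second. In both cases the pin holds.

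For the right inequality, suppose $Y(3n)\ge bH(n)$ and let $H_m$ advance.

- In case (c), or in case (b) at a blocking site, the pin on the relevant side is overloaded. It is passed within one step.
- In case (a), one pin has $g<\ell_-$. It is passed as soon as its outer neighbor is at height $b(H_m-\frac12)$ or more. If this is not yet so, the neighboring pair advances by rule (c), and its column facing $m$ arrives within one step. So the weak pin is passed within two steps.

The partner then has a neighbor higher by at least $b$. Its load exceeds $\mu+\kappa e^b\ge G$, and it follows in one more step. ∎

Theorems 1 and 2 hold for any shape of the distribution. This includes strengths uniform on $[0,G]$, which give site–bond percolation.

To compare exponents we take the case of pure bond percolation, with threshold $p_c\simeq0.6447$ [4]. We assume that there is a force $F_c$ in the range (4) with

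$$
S(\ell_+)=p_c\ \text{ at }F_c,\qquad \ell_-\le g\le\mu+\kappa e^b\ \text{ for }F\text{ near }F_c, \tag{15}
$$

and that the density of $g$ is bounded away from zero near $\ell_+$. Then $p_s=1$. The bond probability $p(F)=S(\ell_+)$ decreases with $F$, and

$$
c\,|F-F_c|\le|p(F)-p_c|\le C\,|F-F_c|. \tag{16}
$$

These conditions can be met for every $\gamma,\lambda>0$. Take any law of the physical strengths $\gamma^2g/(\lambda a)$ whose density is bounded above and below on a support $[f_1,f_2]$ with $f_1>0$. Fix $k$, take $b$ large, and choose $a$ so that $S(\ell_+)=p_c$. As $b\to\infty$ we have $\ell_-/\ell_+\to0$ and $(\mu+\kappa e^b)/\ell_+\to\infty$. Hence the inequalities in (15) hold strictly, and they continue to hold for nearby $a$ and $b$.

Moderate spacings suffice. Let $\gamma=\lambda=a=1$ and $b=\ln9$, with $g$ uniform on $[12,29]$. Then $S(\ell_+)=p_c$ gives $\ell_+\simeq18.04$, $k\simeq2.356$ and $F_c\simeq5.55$. At this force $\ell_-\simeq9.2$ and $\mu+\kappa e^b\simeq34.7$, as required.

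For $p>p_c$ there is almost surely a doubly infinite blocking path in the half-plane [18]. For $p\le p_c$ there is no infinite path [19]. Theorems 1 and 2 give

$$
u(2m,\infty)=u(2m+1,\infty)=bH_m(\infty). \tag{17}
$$

Since $u$ increases with $F$, the force defined by Eq. (15) is exactly the depinning threshold. The interface is pinned for $F<F_c$, and is not pinned for $F\ge F_c$.

### B. Roughness at threshold

By Eq. (17), for $F$ slightly below $F_c$ and every $r$,

$$
\big\langle[u(2r,\infty)-u(0,\infty)]^2\big\rangle=b^2\big\langle[H_r(\infty)-H_0(\infty)]^2\big\rangle . \tag{18}
$$

Thus the two models have the same roughness exponent $\alpha$.

For $\beta$ we combine Eqs. (10) and (14) with the bounds $u\le k^2t$ and $H_0(n)\le n$:

$$
\langle u(0,n)^2\rangle\le b^2\langle H_0(Cn)^2\rangle+C,\qquad 
b^2\langle H_0(n)^2\rangle\le\langle u(0,Cn)^2\rangle+C. \tag{19}
$$

These bounds concern second moments, whereas $w^2$ is a variance. We now show that at threshold the two are comparable.

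We use the box-crossing theorem of Duminil-Copin, Tassion and Teixeira (Theorem 1.3 of Ref. [20]). Measure heights in units of half a level. At $p=p_c$ there are integers $\Lambda_n$ and a constant $c>0$ such that blocking directed paths cross

1. a rectangle of length $3n$ and height $\Lambda_n$ lengthwise, with probability at least $c$;
2. a rectangle of length $n$ and height $3\Lambda_n$ from bottom to top, with probability at least $c$;
3. a rectangle of length $3n$ and height $\Lambda_n$ from bottom to top, with probability at most $1-c$.

The same holds with top and bottom exchanged.

By property 1, $\Lambda_n\to\infty$. Moreover $\Lambda_{n+2}\le C\Lambda_n$. Indeed, a crossing of type 2 at scale $n+2$ contains about $3\Lambda_{n+2}/\Lambda_n$ crossings of type 3 in disjoint rectangles, and these are independent. For every large $y$ we can therefore choose an even $n$ with $cy\le b\Lambda_n/2\le y$.

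Start with a lengthwise crossing of the lowest strip of height $\Lambda_n$, passing over $m=0$. On each side attach crossings of types 2 and 1 alternately, gaining a height $2\Lambda_n$ with each pair. Crossing paths share a site, so they can be joined. A bounded number of crossings produces a cup-shaped blocking path over $|m|\le L$, for some fixed even $L$. In the units of $u$, its height is at most $y$ at $m=0$ and at least $4y$ at both ends. By Harris's inequality such a cup exists with probability at least $c$.

The arcs through the pins of the cup form a supersolution for $|x|<2L$. Hence $u(0,t)\le y$ whenever the cup exists and $u(\pm2L,t)\le4y$. These three events are increasing in the strengths, and the law of the medium has period four. Harris's inequality gives

$$
\mathrm{Prob}[u(0,t)\le y]\ \ge\ c\,\mathrm{Prob}[u(0,t)\le4y]^2 . \tag{20}
$$

Take $y=\frac12\langle u(0,t)^2\rangle^{1/2}$, which diverges with $t$ by Eq. (17). By Markov's inequality the probability on the right is at least $\frac34$. If $\langle u\rangle\ge3y/2$, Eq. (20) gives $w^2\ge cy^2$. Otherwise $w^2=4y^2-\langle u\rangle^2\ge7y^2/4$. For large $t$ we thus have

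$$
c\,\langle u(0,t)^2\rangle\le w^2(t)\le\langle u(0,t)^2\rangle .
$$

The same argument applies to $H$, which cannot pass the cup before passing one of its ends. With Eq. (19) we conclude that, at threshold and for large $t$,

$$
c\,w^2_{\rm DPD}(t/C)\le w^2(t)\le C\,w^2_{\rm DPD}(Ct). \tag{21}
$$

The two models have the same growth exponent $\beta$.

### C. Scaling of the correlation length and the velocity

By Eq. (18), the correlation length is $\xi(F)=2a\,\xi_{\rm DPD}(p(F))$. Together with Eq. (16), this shows that $\nu$ is the same.

For $F<F_c$, let $T$ and $T_{\rm DPD}$ be the times at which $u(0,t)$ and $H_0(n)$ reach their final values. Equations (10), (14) and (17) give

$$
\mathrm{Prob}(T>Cn)\le\mathrm{Prob}(T_{\rm DPD}>n)+e^{-n},
$$

and the same inequality with the two times exchanged. Summing over $n$ yields

$$
c\,(1+\langle T_{\rm DPD}\rangle)\le1+\langle T\rangle\le C\,(1+\langle T_{\rm DPD}\rangle). \tag{22}
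$$

The constants do not depend on $F$, so $z$ is the same.

For $F>F_c$, the argument for Eq. (19) applies equally to first moments. Dividing by the time gives

$$
c\,v_{\rm DPD}(p(F))\le v(F)\le C\,v_{\rm DPD}(p(F)). \tag{23}
$$

This holds whether the velocities are defined as upper or as lower limits of the mean height divided by time. By Eq. (16), $\theta$ is the same.

### D. Other pin lattices

#### Exponential strengths on the centered lattice

Let $s_i=\frac12(i\bmod2)$, so that both offsets $d_\pm$ are odd multiples of $b/2$. A pin now feels two variable loads, but these decouple for exponential strengths. Suppose that $e^b>2$, that $G\le\mu+\kappa e^{3b/2}$, and that

$$
S(\ell)=p_0\,e^{-(\ell-\mu)/\bar g}\qquad\text{for }\ \mu\le\ell\le\ell(b/2,b/2).
$$

Since the load (7) is additive, for all possible offsets

$$
S\big(\ell(d_-,d_+)\big)=p_0\,\phi(d_-)\,\phi(d_+). \tag{24}
$$

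Here $\phi(d)=\exp(-\kappa e^d/\bar g)$ for $d\le b/2$, and $\phi(d)=0$ for larger $d$.

Consider a second automaton $Y'$. Each of its pins is present with probability $p_0$ and has two independent tolerances $r_\pm$, with $\mathrm{Prob}(r_\pm\ge d)=\phi(d)$. A column advances unless its pin is present and both $d_\pm\le r_\pm$.

*The entire histories of $Y$ and $Y'$ have the same law.* To see this, fix a possible history in a finite backward light cone. While a column waits at a pin, its offsets can only increase. The history therefore imposes at most two conditions on each visited pin: it holds at some offsets $d$, and it fails at some larger offsets $d'$. By Eq. (24), this has probability $S(\ell(d))-S(\ell(d'))$ in both automata. If the first condition is absent, the first term is replaced by 1. If the second is absent, the second term is replaced by 0. Different pins are independent, which proves the claim.

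This use of exponential thresholds is known from Sellke's construction for epidemics [21] and from threshold and cascade models [22]. Grassberger [23] relates isotropic depinning to epidemic processes in a similar way.

Now call a site blocking if its pin is present and both $r_\pm\ge-b/2$. Call an upward bond blocking if the corresponding tolerance is at least $b/2$. This is a DPD model with

$$
p_s=p_0\,\phi(-b/2)^2,\qquad p_b=\exp[-2\kappa\sinh(b/2)/\bar g]. \tag{25}
$$

The induction used for Eq. (14), without the step for the partner, gives $Y'_i(n)\le bH_i(n)\le Y'_i(2n)$. By Theorem 1, Eq. (1) is again equivalent to a DPD model up to a bounded change of time scale.

#### Continuous force profiles on the rectangular lattice

Let $s_i=0$ and $e^b>2$. Suppose the strengths lie in a compact subset of

$$
[0,\mu)\ \cup\ (\mu+2\kappa e^b,\ \mu+\kappa e^{2b}).
$$

Rule (9) then advances a column exactly when its pin is weak or a neighbor is two levels higher. This is the parallel form of the Tang–Leschhorn rule [2]. The fraction of strong pins is the control parameter.

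In this case the jump of $\psi$ can be removed. Add a linear ramp on $[-\zeta,0]$, and start the interface at $u=-\zeta$. The new profile lies between $\psi(s)$ and $e^\zeta\tilde\psi(s+\zeta)$, where $\tilde\psi(s)=e^{-s}$ on $[0,\zeta]$ and $\tilde\psi(s)=e^{-\zeta}\psi(s-\zeta)$ elsewhere.

For small $\zeta$ the profile $\tilde\psi$ is admissible, and the strengths $g$ and $e^\zeta g$ define the same automaton. By the comparison principle, Eq. (10) holds for the continuous profile, up to a shift of the heights by at most $\zeta$.

## V. Summary and Conclusions

Table I lists the media for which we have reduced the continuum equation (1) to a DPD model.

| Pin lattice | Strengths | Control parameter | Resulting DPD model |
|---|---|---|---|
| honeycomb | any shape, $\ell_-\le g\le\mu+\kappa e^b$ | $F$ | bond |
| honeycomb | any shape, $g\le\mu+\kappa e^b$ | $F$ | site–bond, Eq. (13) |
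| centered | exponential with a cutoff | $F$ | site–bond, Eq. (25) |
| rectangular | weak or strong | density | Tang–Leschhorn |

*Table I. Exact reductions of Eq. (1).*

For the first row, under condition (15), Table II compares the two models quantity by quantity.

| Exponent | Quantity | Relation to the DPD model |
|---|---|---|
| $\alpha$ | pinned correlation function | equal up to units, Eq. (18) |
| $\nu$ | correlation length | equal up to units, Eqs. (16), (18) |
| $\beta$ | width at threshold | within constant factors, Eq. (21) |
| $z$ | stopping time | within constant factors, Eq. (22) |
| $\theta$ | velocity | within constant factors, Eq. (23) |

*Table II. Equality of the critical exponents.*

For these media, the agreement observed numerically in Ref. [8] is thus a theorem. It holds for the partial differential equation itself, with continuously distributed disorder. It includes the dynamic exponents, which a correspondence between pinned states alone does not determine.

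The proof identifies the exponents of the two models but does not compute them. In particular, it neither assumes nor establishes $z=1$. It also says nothing about the Kardar–Parisi–Zhang fluctuations expected above threshold on scales larger than $\xi$.

The result does not cover arbitrary short-range disorder, nor the particular medium simulated in Ref. [8]. We need periodic pin positions, the force range (4), and, when $F$ is the control parameter, a sharp onset of the pinning force. Table I shows why the general case is harder. Site and bond models both arise from Eq. (1), so a proof for all media would imply that they share their exponents. To our knowledge this instance of the universality of directed percolation is itself unproved.
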